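\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Degrees of subbundles and two stability theorems]{Degrees of subbundles and two stability theorems of Aprodu, Farkas and Ortega}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $C$ be a smooth curve of genus $g\geq 2$ on a complex $K3$ surface $S$, and let $A$ be a globally generated line bundle of degree $d$ on $C$, with $h^0(C,A)=r+1\geq 2$. Evaluating the sections of $A$ on the surface gives an exact sequence
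\begin{equation}\label{eq:LM}
0\longrightarrow E_{C,A}^{\vee}\longrightarrow H^0(C,A)\otimes \OO_S\longrightarrow A\longrightarrow 0,
\end{equation}
where $E_{C,A}$ is the \emph{Lazarsfeld-Mukai bundle}, of rank $r+1$, see \cite{L}, \cite{M1}. Its restriction to $C$ has many sections for its degree. Once the restriction is known to be stable, it can therefore be tested against Mercat's conjecture \cite{Me}, according to which semistable bundles of higher rank give no smaller Clifford index than line bundles do.

\vskip 3pt

Suppose that $\Pic(S)=\mathbb Z\cdot C$. Stability of the restriction was obtained in rank three by Farkas and Ortega \cite{FO}, and in rank four by Aprodu, Farkas and Ortega \cite{AFO}. The proof in \cite{AFO} has a separate argument for each possible rank of a destabilizing subbundle. It calls on Lazarsfeld's theorem for the gonality of $C$, on the semistability of the kernel bundle of $A$, and twice on a quantitative form of Bogomolov's instability theorem. Feyzbakhsh \cite{Fe} later reached arbitrary rank by wall-crossing for Bridgeland stability conditions; see also \cite{Lu}. We show that stability follows in all ranks from one inequality, whose proof needs only Riemann-Roch, Serre duality and the filtration of a sheaf by stable factors.

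\begin{thm}\label{main}
Let $S$ be a $K3$ surface with $\Pic(S)=\mathbb Z\cdot L$, let $C\in |L|$ be any smooth curve, and let $A$ be as above. Every subbundle $M\subset E_{C,A}|_C$ of corank $k$, where $1\leq k\leq r$, satisfies
\begin{equation}\label{eq:bound}
\deg(M)\leq d-\frac{k-1}{k}\,(g-1).
\end{equation}
Consequently, $E_{C,A}|_C$ is stable if $d\leq g-2$, and also if $d=g-1$ and $r\geq 2$.
\end{thm}

If $g=4i-4+\rho$ and $d=3i+\rho$, then $d=g+4-i$. We thus recover \cite{AFO} Theorem 0.1, which is stated there for $i\geq 6$ and a general $C\in |L|$:

\begin{cor}\label{four}
Suppose that $\Pic(S)=\mathbb Z\cdot L$ with $L^2=2g-2$, and that $g=4i-4+\rho$ and $d=3i+\rho$, where $\rho\geq 0$ and $i\geq 5$. Then $E_{C,A}|_C$ is stable for every smooth $C\in |L|$ and every globally generated $A\in W^3_d(C)$ with $h^0(C,A)=4$.
\end{cor}

In view of \cite{Fe}, the passage to higher rank is not new; our contribution is the proof. The idea of modifying the bundle along $C$ goes back to Bogomolov, see \cite{HL} Section 7.3, and is also used in \cite{AFO}. The idea of bounding both extreme slopes of the modification comes from the proof of Langer's restriction theorem, \cite{La} Theorem 5.2. Those general theorems concern curves in a large multiple of the polarization. What makes the method work in $|L|$ itself is that, in units of $L^2$, all slopes of the modification lie in the interval $[\frac{1}{k}-1,0]$.

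\vskip 5pt

We also give a short proof of the other principal result of \cite{AFO}, which is Theorem 0.3 there.

\begin{thm}\label{seven}
If $C\subset \PP^6$ is a canonical curve of genus $7$ with $\Cliff(C)=3$, then $N_{C/\PP^6}$ is stable.
\end{thm}

As in \cite{AFO}, we start from Mukai's description \cite{M2} of $C$ as a linear section of the spinor tenfold. The original proof continues with an analysis of the sections of a destabilizing subbundle and of its quotient, and depends on the results of Lange and Newstead on the Clifford indices of $C$ in ranks two and three. We replace all of this by the remark that no tangent line of $C$ lies on the tenfold, which reduces the question to the Clifford index of line bundles. The last step, by way of determinants of globally generated bundles, is standard and was used by Bruns \cite{Br} in genus $8$. For a \emph{general} curve of genus $7$, stability also follows from the degeneration argument of Coskun, Larson and Vogt \cite{CLV1}; the subject is surveyed in \cite{CLV2}. The two sections below are independent.

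\section{Subbundles of restricted Lazarsfeld-Mukai bundles}

We keep the hypotheses of Theorem \ref{main} and put $E:=E_{C,A}$. For a coherent sheaf $P$ on $S$ we define the integer $c(P)$ by $c_1(P)=c(P)\cdot L$. It is non-negative when $P$ is a torsion sheaf. If $\rk(P)>0$, we use the normalized slope $\nu(P):=c(P)/\rk(P)$.

A vector bundle $N$ on $C$, regarded as a sheaf on $S$, has
$$c(N)=\rk(N) \ \ \mbox{ and } \ \ \ch_2(N)=\chi(N)=\deg(N)-\rk(N)(g-1).$$
The dual of (\ref{eq:LM}) reads
\begin{equation}\label{eq:dual}
0\longrightarrow H^0(C,A)^{\vee}\otimes \OO_S\longrightarrow E\longrightarrow K_C\otimes A^{\vee}\longrightarrow 0,
\end{equation}
so that $c(E)=1$ and $\ch_2(E)=g-1-d$. In particular, $\deg(E|_C)=2g-2$.

\subsection{Two standard facts}
The first is the stability of $E$ on $S$, which goes back to \cite{L}. The second is Bogomolov's inequality, which is immediate on a $K3$ surface, as Mukai observed. We include both proofs.

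\begin{lem}\label{quot}
Every torsion free quotient $Q\neq 0$ of $E$ has $c(Q)\geq 1$. Hence every subsheaf $P\subset E$ of rank at most $r$ has $c(P)\leq 0$.
\end{lem}

\begin{proof}
By (\ref{eq:dual}), the sheaf $Q$ is generated by global sections away from $C$. So there is an injection $\OO_S^{\oplus \rk(Q)}\to Q$ with torsion cokernel, and $c(Q)\geq 0$. If $c(Q)=0$, the cokernel has finite support and $Q^{\vee}\subset E^{\vee}$ is trivial. But $H^0(S,E^{\vee})=0$ by (\ref{eq:LM}). For the second assertion, apply the first to $E/P$ modulo its torsion.
\end{proof}

\begin{lem}\label{bog}
A slope-stable torsion free sheaf $P$ on $S$ satisfies $\ch_2(P)\leq (g-1)\,c(P)\,\nu(P)$.
\end{lem}

\begin{proof}
Since $P$ is simple, Serre duality gives $\chi(P,P)\leq 2$. By Riemann-Roch,
$$2\rk(P)\ch_2(P)-(2g-2)\,c(P)^2=\chi(P,P)-2\rk(P)^2\leq 0,$$
as required.
\end{proof}

\subsection{The degree bound}
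\mbox{}

\vskip 3pt

\noindent \emph{Proof of Theorem \ref{main}.}
Let $N:=E|_C/M$, a bundle of rank $k$, and set $G:=\mathrm{Ker}\{E\to N\}$. Then $E(-C)\subset G\subset E$. Since $\deg(N)=2g-2-\deg(M)$, we have
\begin{equation}\label{eq:chG}
c(G)=1-k \ \ \mbox{ and } \ \ \ch_2(G)=\deg(M)-d+(k-1)(g-1).
\end{equation}
Refine the Harder-Narasimhan filtration of $G$ to a filtration with torsion free slope-stable factors $G_1,\ldots,G_{\ell}$, where $\nu(G_1)\geq \cdots\geq \nu(G_{\ell})$.

\medskip

{\em Step 1.} We claim that
\begin{equation}\label{eq:window}
\frac{1-k}{k}\leq \nu(G_j)\leq 0 \ \ \mbox{ for all } j.
\end{equation}
Either $G_1=G$, or $G_1$ is a subsheaf of $E$ of rank at most $r$. So $c(G_1)\leq 0$ by (\ref{eq:chG}) or by Lemma \ref{quot}, and the upper bound follows.

For the lower bound, write $G_{\ell}=G/P$ and $q:=\rk(G_{\ell})$. Lemma \ref{quot} gives $c(P)\leq 0$, hence $c(G_{\ell})\geq 1-k$. Next, the image $Q$ of $E(-C)$ in $G_{\ell}$ has rank $q$, and $Q(C)$ is a torsion free quotient of $E$. The same lemma gives $c(G_{\ell})\geq c(Q)\geq 1-q$. Therefore
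$$\nu(G_{\ell})\geq \frac{1-\min\{k,q\}}{q}\geq \frac{1-k}{k}.$$

\medskip

{\em Step 2.} We sum Lemma \ref{bog} over the factors. The integers $c(G_j)$ are non-positive and add up to $1-k$, so (\ref{eq:window}) yields
$$\ch_2(G)\leq (g-1)\sum_{j=1}^{\ell} c(G_j)\,\nu(G_j)\leq (g-1)\,\frac{(k-1)^2}{k}.$$
In view of (\ref{eq:chG}), this is the inequality (\ref{eq:bound}).

Finally, suppose that $d\leq g-1$ and put $m:=\rk(M)$. Then (\ref{eq:bound}) gives $\deg(M)\leq (g-1)/k$. As $m+k\leq 2mk$, we obtain
$$\mu(M)\leq \frac{g-1}{mk}\leq \frac{2g-2}{m+k}=\mu(E|_C).$$
The first inequality is strict if $d\leq g-2$. The second is strict unless $m=k=1$, that is, unless $r=1$. \hfill $\Box$

\begin{rmk}
For $k=1$, the bound (\ref{eq:bound}) is attained by the kernel of $E|_C\to K_C\otimes A^{\vee}$.
\end{rmk}

\section{The normal bundle in genus $7$}

Let $V\subset \PP^{15}$ be the spinor tenfold, which parametrizes one family of maximal isotropic subspaces for a non-degenerate quadratic form on $\mathbb C^{10}$. We denote by $\E$ the dual of the tautological subbundle. It is globally generated of rank $5$, and
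$$\det(\E)=\OO_V(2), \ \ \ T_V=\textstyle\bigwedge^2\E.$$
Each point $p\in V$ is the origin of an affine chart $\bigwedge^2\E_p=T_pV$, in which the embedding is given by Pfaffians:
\begin{equation}\label{eq:chart}
\omega\longmapsto \bigl[1:\omega:\tfrac12\,\omega\wedge\omega\bigr]\in \PP\bigl(\mathbb C\oplus \textstyle\bigwedge^2\E_p\oplus \bigwedge^4\E_p\bigr)=\PP^{15}.
\end{equation}

Now let $C$ be a curve of genus $7$ with $\Cliff(C)=3$, so that $W^1_4(C)=\emptyset$. Mukai's theorem \cite{M2} states that the canonical model of such a curve is a transversal intersection $C=V\cap \Lambda$ with a linear space $\Lambda\cong \PP^6$, and that
$$E:=\E|_C\cong N_{C/\PP^6}^{\vee}\otimes K_C^{\otimes 2}.$$
We have to show that $E$, which has rank $5$ and degree $24$, is stable. The key observation is the following.

\begin{lem}\label{lines}
Let $W\subset \bigwedge^2E$ be a subbundle such that $\omega\wedge\omega=0$ for every $\omega$ in every fibre of $W$. Then $W\otimes K_C^{\vee}$ is a subbundle of $\OO_C^{\oplus 9}$.
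\end{lem}

\begin{proof}
Consider the normal sequence of $C$ in $V$,
$$0\longrightarrow T_C\longrightarrow \textstyle\bigwedge^2E\longrightarrow K_C^{\oplus 9}\longrightarrow 0.$$
We need $W_p\cap T_pC=0$ for all $p\in C$. If $0\neq \omega\in W_p$, then by (\ref{eq:chart}) the line through $p$ with direction $\omega$ lies on $V$. Were it tangent to $C$, it would also lie in $\Lambda$, hence in $V\cap\Lambda=C$, which is absurd.
\end{proof}

The next lemma is a routine application of Bott's theorem.

\begin{lem}\label{van}
One has $H^0(C,E^{\vee})=0$ and $H^0(C,\bigwedge^2E\otimes K_C^{\vee})=0$.
\end{lem}

\begin{proof}
Let $\F$ be $\E^{\vee}$ or $(\bigwedge^2\E)(-1)$. By the Koszul resolution of $\OO_C$ on $V$, it is enough to show that $H^s(V,\F(-s))=0$ for $0\leq s\leq 9$.

Given an irreducible homogeneous bundle on $V$ of highest weight $\lambda$, put $a:=\lambda+(4,3,2,1,0)$ and form the ten sums $a_i+a_j$ with $i<j$. Bott's theorem \cite{Bo} says that the bundle is acyclic if one of the sums is zero, and that otherwise its only cohomology is in degree equal to the number of negative sums. The weights of $\E^{\vee}$, $\bigwedge^2\E$ and $\OO_V(1)$ are $(0,0,0,0,-1)$, $(1,1,0,0,0)$ and $(\frac12,\ldots,\frac12)$. For the two choices of $\F$, the sums are therefore
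$$0,1,2,3,3,4,5,5,6,7 \ \ \ \mbox{ and } \ \ \ 0,1,2,3,4,4,5,5,6,8.$$
Twisting by $\OO_V(-s)$ subtracts $s$ from each sum. For $0\leq s\leq 9$, either some sum becomes zero, or more than $s$ of them become negative.
\end{proof}

The degrees will be controlled by a well-known argument, compare \cite{Br} Section 2.

\begin{lem}\label{cliff}
If $T$ is a subbundle of rank $t\geq 1$ of a trivial bundle on $C$ and $H^0(C,T)=0$, then
$$\deg(T^{\vee})\geq \min\{2t+3,\ t+6\}.$$
\end{lem}

\begin{proof}
The bundle $T^{\vee}$ is globally generated, hence generated by $t+1$ general sections. Dualizing and setting $\xi:=\det(T^{\vee})$, we get
$$0\longrightarrow T\longrightarrow \OO_C^{\oplus (t+1)}\longrightarrow \xi\longrightarrow 0,$$
so $h^0(C,\xi)\geq t+1$. If $h^1(C,\xi)\geq 2$, then $\deg(\xi)\geq 2t+3$, because $\Cliff(C)=3$. Otherwise $\deg(\xi)\geq t+6$ by Riemann-Roch.
\end{proof}

\noindent \emph{Proof of Theorem \ref{seven}.}
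Let $F\subset E$ be a proper non-zero subbundle, of degree $f$. We attach to it a bundle $T$ of rank $t$ as follows, where $F\wedge E\cong F\otimes (E/F)$ in the first row.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\rk(F) & T & t & \deg(T^{\vee}) & \min\{2t+3,\,t+6\}\\ \hline
1 & (F\wedge E)\otimes K_C^{\vee} & 4 & 24-3f & 10\\
2 & \bigwedge^2F\otimes K_C^{\vee} & 1 & 12-f & 5\\
3 & \bigwedge^2F\otimes K_C^{\vee} & 3 & 36-2f & 9\\
4 & (E/F)^{\vee} & 1 & 24-f & 5
\end{array}
$$
Each $T$ is a subbundle of a trivial bundle. In the first three rows this is Lemma \ref{lines}, and in the last it holds because $E$ is globally generated. By Lemma \ref{van}, we have $H^0(C,T)=0$. Lemma \ref{cliff} now gives $f\leq 4,\ 7,\ 13,\ 19$ respectively. In every row $\mu(F)<\frac{24}{5}=\mu(E)$. \hfill $\Box$

\end{document}
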